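\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\HH}{\op{H}}
\newcommand{\Inv}{\op{Inv}}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\Frac}{\op{Frac}}
\newcommand{\DM}{\op{DM}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\text{\rm \'et}}

\begin{document}
\title{Cohomological invariants of singular algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
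\maketitle

\begin{abstract}
Pirisi proved that the cohomological invariants of a smooth algebraic stack over a field are the sections of the Nisnevich sheafification of étale cohomology. We remove both the smoothness and the base field by passing to the cdh topology. We then show that the original Nisnevich formula survives for conical singularities and for singularities of small dimension, with a dimension bound that is optimal in degrees up to three. In every positive degree it fails for some normal variety.
\end{abstract}

\section{Introduction}

\emph{Conventions: $p$ is a positive integer and $S$ is a Noetherian quasi-excellent scheme on which $p$ is invertible, for example $\Spec\Z[1/p]$ or the spectrum of a field $k_0$. Algebraic stacks are taken in the sense of \cite{LMB00} and are locally of finite type over $S$. A chart of a stack is a smooth morphism to it from an affine scheme. All schemes are over $\Z[1/p]$. We put $\HH^q(X)=H^q_{\et}(X,\mu_p^{\otimes q})$ and $\HH^\bullet(X)=\bigoplus_q\HH^q(X)$.}

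\medskip

Cohomological invariants of algebraic groups \cite{GMS03} attach Galois cohomology classes to torsors over fields. Pirisi \cite{Pi18} extended them to algebraic stacks by requiring compatibility with specialization. If $R$ is a Henselian local domain with residue field $\kappa$ and fraction field $K$, then $\HH^\bullet(R)=\HH^\bullet(\kappa)$, so there is a map $j_R\colon\HH^\bullet(\kappa)\to\HH^\bullet(K)$.

\begin{definition}
A \emph{cohomological invariant} $\alpha$ of a stack or scheme $\M$ assigns a class $\alpha(\xi)\in\HH^\bullet(K)$ to every isomorphism class $\xi\in\M(K)$, naturally in the field $K$. It is required to be \emph{continuous}: for every Henselian discrete valuation ring $R$ and every $\xi\in\M(R)$,
\[\alpha(\xi_K)=j_R(\alpha(\xi_\kappa)).\]
We write $\Inv^q(\M)$ for the invariants of degree $q$, and $\Inv^\bullet=\bigoplus_q\Inv^q$.
\end{definition}

For a topology $\tau$, let $\mathscr H^q_\tau$ be the $\tau$-sheafification of $\HH^q$. We define $H^0(\M,\mathscr H^q_\tau)$ as the limit of the groups $\mathscr H^q_\tau(T)$ over the maps $T\to\M$, with $T$ affine and of finite type over $S$. The main theorem of \cite{Pi18} states that
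\begin{equation}\label{nis}
\Inv^q(\M)=H^0(\M,\mathscr H^q_{\Nis})
\end{equation}
when $\M$ is smooth over a field. Di Lorenzo and Pirisi \cite{DP21,DP22} later developed the theory with other coefficients, again for smooth stacks over a field. Smoothness enters through the Bloch--Ogus theorem \cite{BO74}, and the introduction of \cite{Pi18} raises the question of how far it can be relaxed.

Our first result needs no hypothesis on the singularities. Recall that the cdh topology is generated by Nisnevich covers and by proper morphisms along which all field-valued points lift.

\begin{theorem}\label{thmA}
For every algebraic stack $\M$ and every $q$,
\[\Inv^q(\M)=H^0(\M,\mathscr H^q_{\cdh}).\]
\end{theorem}

Next we ask when the Nisnevich topology is already enough. Call a local ring \emph{conical} if its completion is isomorphic to the completion, at the homogeneous maximal ideal, of a finitely generated graded algebra $\bigoplus_{i\ge0}R_i$ over a field or a complete discrete valuation ring $R_0$. A point $\xi$ of $\M$ is \emph{conical} if each of its field-valued representatives lifts to a chart, at a point whose local ring is conical. It has \emph{codimension at most $d$} if some chart $U$ has a point $u$ over $\xi$ with $\dim\mathscr O_{U,u}\le d$. Set
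\[\delta(1)=1,\qquad\delta(2)=2,\qquad\delta(q)=q+p-1\quad(q\ge3).\]

\begin{theorem}\label{thmB}
$ $
\begin{enumerate}
\item If every point of $\M$ is conical, then \eqref{nis} holds for all $q$.
\item Let $S=\Spec k_0$, let $p$ be prime and let $q\ge1$. If every non-conical point of $\M$ has codimension at most $\delta(q)$, then \eqref{nis} holds in degree $q$.
\end{enumerate}
\end{theorem}

The first part contains Pirisi's theorem. It also applies to toric varieties, to strict normal crossings and to finite quotient singularities in characteristic zero, see (\ref{examples}). The second part allows arbitrary singularities. For instance, with $p$ prime, \eqref{nis} holds in all degrees $q\ge3$ for every variety of dimension at most four, and in all degrees $q\ge d$ for every variety of dimension $d$.

In particular normality is not necessary for \eqref{nis}. It is not sufficient either.

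\begin{theorem}\label{thmC}
Let $p$ be prime and $q\ge1$. Over a finitely generated extension of $k_0$ there is a normal affine variety of dimension
\[2+\frac{p^{q-1}-1}{p-1}\]
for which \eqref{nis} fails in degree $q$.
\end{theorem}

For $q=1,2,3$ this dimension is $2$, $3$ and $p+3$, that is, $\delta(q)+1$. So the bound in Theorem \ref{thmB} is optimal in these degrees, for every prime. For $q\ge4$ the two theorems leave a gap, and we do not determine the optimal bound.

Several ideas below come from earlier work. The comparison of discrete valuation rings, general valuation rings and the cdh topology is modeled on the study of differential forms by Huber, Kebekus and Kelly \cite{HKK17,HK18}. The conical case uses the rigidity argument of Gabber and of Suslin and Voevodsky \cite{Ga92,SV96}. In dimension two, Theorem \ref{thmB}(2) is close to the local-global principles of Harbater, Hartmann and Krashen \cite{HHK14}. Its proof uses a form of the restriction isomorphism conjectured by Kerz, Esnault and Wittenberg \cite{KEW16}, which we prove in the case we need. It also uses the relation between $K$-theory and the motivic cohomology of singular local rings, studied by Elmanto and Morrow \cite{EM23}. The examples adapt the obstruction of Atiyah and Hirzebruch \cite{AH62}, with the composite of Milnor operations that appears in \cite{Vo11}.

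\section{Cohomological invariants and valuation rings}

We first show that continuity along discrete valuations forces continuity along all valuations. A class $c\in\HH^\bullet(X)$ defines an invariant $\tilde c$ by restriction to points. We write $(t)\in\HH^1$ for the Kummer class of a unit $t$, and $\alpha(K)$ for the value of $\alpha$ at a $K$-point that is clear from the context.

\begin{lemma}\label{snc}
Let $A$ be a regular Henselian local ring, with residue field $\kappa$ and regular system of parameters $t_1,\dots,t_d$. Put $t=t_1\cdots t_d$.
\begin{enumerate}
\item The map $\HH^\bullet(\kappa)=\HH^\bullet(A)\to\HH^\bullet(A[1/t])$ is injective.
\item If $\alpha\in\Inv^\bullet(\Spec A)$ and $a\in\HH^\bullet(A[1/t])$ have the same generic value, then $a$ is the image of $\alpha(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $d\ge1$. Absolute purity \cite[XVI]{ILO14} gives exact sequences
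\[\HH^q\Big(A\big[\tfrac1{t_1\cdots t_{r-1}}\big]\Big)\to\HH^q\Big(A\big[\tfrac1{t_1\cdots t_r}\big]\Big)\xrightarrow{\partial}\HH^{q-1}\Big((A/t_r)\big[\tfrac1{t_1\cdots t_{r-1}}\big]\Big),\]
where $\partial((t_r)c)$ is the restriction of $c$, up to sign. By induction on $r$, the products $(t_I)=\prod_{i\in I}(t_i)$ generate $\HH^\bullet(A[1/t])$ as a module over $\HH^\bullet(\kappa)$.

Blow up the closed point, and let $R$ be the Henselian local ring at the generic point of the exceptional divisor. It has uniformizer $t_1$ and residue field $E=\kappa(u_2,\dots,u_d)$, where $u_i=t_i/t_1$. By \cite[sec.~7]{GMS03},
\[\HH^\bullet(\Frac R)=\HH^\bullet(E)\oplus(t_1)\HH^\bullet(E).\]
Suppose that $\sum c_I(t_I)$ vanishes here, with $c_I\in\HH^\bullet(\kappa)$. Its first component is $\sum_{1\notin I}c_I\prod_{i\in I}(u_i)$. Taking iterated residues shows that $c_I=0$ for $1\notin I$. As $(t_1)(t_i)=(t_1)(-u_i)$, the same argument applied to the second component shows that the other $c_I$ vanish. This proves (1), and it shows that $\HH^\bullet(A[1/t])\to\HH^\bullet(\Frac R)$ is injective. By continuity along $R$, the classes $a$ and $\alpha(\kappa)$ have the same image in $\HH^\bullet(\Frac R)$, which proves (2).
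\end{proof}

\begin{proposition}\label{val}
Let $X$ be a quasi-excellent scheme, $\alpha\in\Inv^\bullet(X)$, and $\Spec V\to X$ a morphism from a Henselian valuation ring with residue field $\kappa$. Then the pullback of $\alpha$ is $\tilde c$, where $c\in\HH^\bullet(V)$ corresponds to $\alpha(\kappa)$.
\end{proposition}
\begin{proof}
The quotients of $V$ by prime ideals are Henselian valuation rings, so it is enough to prove that $\alpha(\Frac V)=j_V(\alpha(\kappa))$. Decomposing the coefficients, we may assume that $p$ is a power of a prime $\ell$. We may also assume that $X$ is affine and integral and that $\Spec V\to X$ is dominant. The generic value of $\alpha$ extends to a class on a dense open subset $U\subset X$.

By Gabber's local uniformization theorem \cite[IX, 1.1]{ILO14}, there is a covering $\{X_i\to X\}$ for the topology of $\ell'$-alterations such that each $X_i$ is regular and connected, and the preimage of $X\smallsetminus U$ is a strict normal crossings divisor. This topology is generated by Nisnevich covers and by proper surjective generically finite maps having a point of degree prime to $\ell$ over each generic point.

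A dominant map from $\Spec V$ lifts along a Nisnevich cover because $V$ is Henselian. By the valuative criterion, it lifts along a cover of the second kind once $V$ is replaced by its integral closure in a suitable extension of $\Frac V$ of degree prime to $\ell$. That integral closure is again a Henselian valuation ring, and restriction to such an extension is injective on $\HH^\bullet$. So we may replace $X$ by one of the $X_i$.

Let $A$ be the Henselian local ring of $X$ at the image of the closed point of $\Spec V$. The local homomorphism $A\to V$ is injective, as $\Spec V\to X$ is dominant. Lemma \ref{snc} gives $\alpha(\Frac A)=j_A(\alpha(A/\mathfrak m_A))$, and we conclude by pulling back to $V$.
\end{proof}

\begin{lemma}\label{spread}
Let $X$ be affine and quasi-excellent, and let $X_\infty=\varprojlim X_\lambda$ be a cofiltered limit of affine $X$-schemes of finite type. An invariant $\alpha$ of $X$ that vanishes on $X_\infty$ vanishes on some $X_\lambda$.
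\end{lemma}
\begin{proof}
Suppose that $\alpha$ vanishes at $x\in X_\lambda$. By Lemma \ref{snc} with $a=0$, it vanishes on the regular locus of $\overline{\{x\}}$, which is open in $\overline{\{x\}}$. Hence the set $B_\lambda\subset X_\lambda$ where $\alpha$ does not vanish is closed in the constructible topology, and so it is compact Hausdorff. The $B_\lambda$ form an inverse system. If none were empty, their limit would contain a point $x=(x_\lambda)$ of $X_\infty$. Since $\HH^\bullet(k(x))=\varinjlim\HH^\bullet(k(x_\lambda))$, we would have $\alpha(x)\ne0$.
\end{proof}

\section{$\Inv^\bullet$ as a cdh sheaf}

\begin{theorem}\label{cdh}
For a Noetherian quasi-excellent scheme $X$, the map $c\mapsto\tilde c$ induces an isomorphism $\mathscr H^q_{\cdh}(X)\simeq\Inv^q(X)$.
\end{theorem}
\begin{proof}
The functor $\Inv^q$ is a cdh sheaf, by the argument used in \cite{Pi18} for smooth-Nisnevich covers. Indeed, let $Y\to X$ be a cdh cover, and let $\alpha\in\Inv^q(Y)$ satisfy the gluing condition. A field-valued point of $X$ lifts to $Y$, and two lifts give a point of $Y\times_XY$. So $\alpha$ descends uniquely to a natural transformation on the points of $X$. This is continuous because maps from Henselian discrete valuation rings also lift to $Y$.

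We may now assume that $X$ is affine. By \cite{GK15}, isomorphisms of cdh sheaves on $X$-schemes of finite type are detected on the stalks
\[F\longmapsto\varinjlim_{\Spec V\to T}F(T),\]
where $V$ is a Henselian valuation ring over $X$ and $T$ is affine of finite type over $X$. So we must show that $\HH^q(V)\to\varinjlim\Inv^q(T)$ is bijective. Evaluation at the closed point of $\Spec V$ shows that it is injective.

Let $\alpha\in\Inv^q(T)$. By Proposition \ref{val} its pullback to $V$ is $\tilde c$ for some $c\in\HH^q(V)$. After refining $T$ the class $c$ is defined on $T$, and by Lemma \ref{spread} the difference $\alpha-\tilde c$ vanishes after a further refinement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\M$ is locally of finite presentation, its objects over a field or a discrete valuation ring, and the isomorphisms between them, descend to affine $S$-schemes of finite type. Hence $\Inv^q(\M)=\varprojlim_{T\to\M}\Inv^q(T)$, and Theorem \ref{cdh} applies to each term.
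\end{proof}

\begin{corollary}\label{limit}
If a quasi-excellent ring $A$ is a filtered colimit of quasi-excellent rings $A_\lambda$, then $\Inv^q(\Spec A)=\varinjlim\Inv^q(\Spec A_\lambda)$.
\end{corollary}
\begin{proof}
Finite cdh covers, étale cohomology classes on them, and equalities between such classes all descend to a finite stage.
\end{proof}

An étale class that vanishes at every point vanishes Nisnevich locally. So $H^0(\M,\mathscr H^q_{\Nis})$ is a subgroup of $\Inv^q(\M)$. As in \cite{Pi18}, its elements are called \emph{regular} invariants. The obstruction to regularity is local.

\begin{definition}
For a Henselian local ring $A$, let $N^q(A)\subset\Inv^q(\Spec A)$ be the subgroup of invariants vanishing at the closed point. Thus
\[\Inv^q(\Spec A)=\HH^q(A)\oplus N^q(A),\]
compatibly with local homomorphisms. We say that $\alpha\in\Inv^q(\M)$ is \emph{regular at} a point $\xi$ of $\M$ if, for every $T\to\M$ with $T$ affine of finite type over $S$ and every $t\in T$ over $\xi$, the component of $\alpha$ in $N^q(\mathscr O^h_{T,t})$ is zero.
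\end{definition}

By Lemma \ref{spread}, an invariant is regular if and only if it is regular at every point.

\section{Conical singularities}

In this section we show that $N^q(A)$ depends only on the completion of $A$, and that it is unchanged by passing to a cone over $A$.

\begin{lemma}\label{curve}
Let $X$ be a Noetherian Henselian local scheme with residue field $\kappa$. Let $U\to\A^1_X$ be an affine étale morphism that is an isomorphism over $\A^1_\kappa$, and let $\sigma_0,\sigma_1$ be sections of $U\to X$. Then $\sigma_0^*\alpha=\sigma_1^*\alpha$ for all $\alpha\in\Inv^q(U)$.
\end{lemma}
\begin{proof}
By Zariski's main theorem there is an open immersion $j\colon U\to\overline U$ with $\overline U$ finite over $\mathbb P^1_X$. Let $D$ be the complement of $U$. The Cartier divisor $\sigma_0-\sigma_1$ has a class in the group $\op{Pic}(\overline U,D)$ of line bundles trivialized on $D$. The Kummer sequence and proper base change give
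\[\op{Pic}(\overline U,D)/p\hookrightarrow H^2_{\et}(\overline U,j_!\mu_p)=H^2_c(\A^1_\kappa,\mu_p)=\Z/p.\]
Our divisor maps to its degree on the closed fiber, which is zero. So its class is divisible by $p$.

Fix $y\in X$, and let $C$ be the regular projective completion of the smooth curve $U_y$. Pulling back along $C\to\overline U$, we can write
\[\sigma_0(y)-\sigma_1(y)=pE+\op{div}(f),\]
where $E$ is a divisor on $U_y$ and $f$ is a rational function equal to $1$ on $C\smallsetminus U_y$. Consider the product of $(f)$ with the generic values of $\alpha$ on $C$. By continuity, its residue at $c\in U_y$ is $\op{ord}_c(f)\,\alpha(c)$. Its residue at a point of $C\smallsetminus U_y$ is zero, because $f$ is a $p$-th power in the Henselian local ring there. The reciprocity law \cite[2.2]{Ro96} says that the corestrictions to $k(y)$ of all the residues add up to zero. This gives $\alpha(\sigma_0(y))=\alpha(\sigma_1(y))$.
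\end{proof}

\begin{proposition}\label{cone}
Let $A$ be a quasi-excellent Henselian local ring.
\begin{enumerate}
\item Let $R=\bigoplus_{i\ge0}R_i$ be a finitely generated graded algebra over $R_0=A$, and let $B$ be its Henselization at the homogeneous maximal ideal. Then $N^q(A)\simeq N^q(B)$.
\item We have $N^q(A)\simeq N^q(\widehat A)$.
\end{enumerate}
In particular, $N^q(A)=0$ if $A$ is conical.
\end{proposition}
\begin{proof}
(1) The map $A\to B$ has a retraction. Let $e$ be the resulting idempotent endomorphism of $X=\Spec B$. We must show that $e^*\alpha=\alpha$ for every invariant $\alpha$ of $X$.

By Corollary \ref{limit}, $\alpha$ is defined on an affine Nisnevich neighborhood $X'$ of the vertex of $\Spec R$. We may assume that $X'$ has only one point over the vertex. The grading gives a map $X\times\A^1\to\Spec R$, by $r\mapsto\lambda^ir$ for $r\in R_i$, and this map contracts the closed fiber to the vertex. So the pullback $U$ of $X'$ is as in Lemma \ref{curve}. As $B$ is Henselian, the sections $\lambda=0$ and $\lambda=1$ lift uniquely to $U$. The pullbacks of $\alpha$ along these lifts are $e^*\alpha$ and $\alpha$.

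(2) The map $A\to\widehat A$ is regular, so by Popescu's theorem \cite[07GC]{St} it is a filtered colimit of smooth $A$-algebras. Henselize these at the preimage of the maximal ideal. The residue field is that of $A$, so we obtain rings of the form $A[T_1,\dots,T_m]^h$. Now apply (1) and Corollary \ref{limit}.

The last statement follows from (1) and (2), because $N^q$ vanishes by definition for fields and for complete discrete valuation rings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
We show that every invariant is regular at every conical point $\xi$. Let $t\in T$ lie over $\xi$. Lift $\Spec k(t)\to\M$ to a chart $U$, at a point $u$ with conical local ring. By smoothness the lift extends to $\Spec\mathscr O^h_{T,t}$. So the component of an invariant in $N^q(\mathscr O^h_{T,t})$ comes from $N^q(\mathscr O^h_{U,u})$, which is zero.
\end{proof}

\begin{example}\label{examples}
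By Cohen's structure theorem, regular local rings that contain a field or are unramified are conical. The local rings of strict normal crossings varieties and of toric varieties are conical too. Their completions have the form $\kappa[[t_1,\dots,t_d]]/(t_1\cdots t_r)$ and $\kappa[[P]]$, with $P$ a sharp toric monoid.

Let a finite group $G$ act on a complete regular local $\mathbb Q$-algebra $A$. A coefficient field of $A^G$ extends uniquely to a coefficient field $\kappa$ of $A$, which is therefore $G$-stable. By averaging, $\mathfrak m\to\mathfrak m/\mathfrak m^2$ has an equivariant $\kappa$-linear section. So $A^G$ is the completion of $\op{Sym}_\kappa(\mathfrak m/\mathfrak m^2)^G$. Hence \eqref{nis} holds for the quotient of a smooth quasi-projective variety by a finite group in characteristic zero.
\end{example}

\section{Singularities of small dimension}

From now on $p$ is prime, $\Lambda=\Z/p$, and we work over a field. We want to prove the following local statement.

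\begin{theorem}\label{small}
Let $A$ be a Henselian local ring of a $k_0$-scheme of finite type. If $q\ge1$ and $\dim A\le\delta(q)$, then $N^q(A)=0$.
\end{theorem}

We will identify $N^q(A)$ with a motivic cohomology group. Here are the results we use, for schemes of finite type over a perfect field $k$ and for their Henselizations.

\begin{itemize}
\item[(M1)] The categories $\DM(T)$ of cdh motives with coefficients in $\Lambda$ have the six operations, with localization, purity and continuity. For $\pi\colon W\to\Spec k$ separated, put $\omega_W=\pi^!\Lambda$. Then $M(W)=\pi_!\omega_W$ is Voevodsky's motive of $W$, represented by the Suslin complex $C_*\Lambda_{tr}(W)$. Effective motives embed fully faithfully in $\DM(k)$. See \cite{CD15} and \cite[ch.~5]{Ke17}.
\item[(M2)] The complex $\Lambda(b)(T)=\op{RHom}_{\DM(T)}(\Lambda,\Lambda(b))$, whose cohomology is $H^{*,b}(T)$, is the value on $T$ of the cdh sheafification of $\tau^{\le b}R\Gamma_{\et}(-,\mu_p^{\otimes b})$. This is the cdh form of the norm residue theorem \cite{Vo11}; see \cite[sec.~1]{BEM25} and \cite[5.1]{CD15}.
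\item[(M3)] The slice filtration gives a natural complete filtration on $KH(T)/p$, with graded pieces $\Lambda(b)(T)[2b]$ for $b\ge0$ \cite[Thm.~1.1]{BEM25}. For $m$ prime to $p$, the stable Adams operation $\psi^m$ of \cite{Ri10} acts on this filtration. It fixes the unit and multiplies the Bott class by $m$, so it acts by $m^b$ on the $b$-th graded piece.
\item[(M4)] A variety with a nowhere dense closed subset has a projective, generically étale alteration of degree prime to $p$, with smooth source, on which the subset becomes a strict normal crossings divisor \cite[1.2.5]{Te17}.
\end{itemize}

For a closed point $x\in T$ and $\mathcal F\in\DM(T)$, let $\mathcal F_x$ be the colimit of the complexes $\op{RHom}_{\DM(T')}(\Lambda,\mathcal F)$ over the Nisnevich neighborhoods $T'$ of $x$. In the next two statements $f\colon U\to T$ is a morphism of separated $k$-schemes of finite type, and $x\in T$ is a closed point outside $f(U)$.

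\begin{lemma}\label{range}
$ $
\begin{enumerate}
\item $H^a((f_!\Lambda(b))_x)=0$ for $a\le b+1$.
\item If $\dim U\le e$, then $H^a((f_!\omega_U(m))_x)=0$ for $a\le m-e+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Étale cohomology satisfies cdh descent. So by (M2) there is a triangle of cdh sheaves
\begin{equation}\label{triangle}
\Lambda(b)\to R\Gamma_{\et}(-,\mu_p^{\otimes b})\to C(b),
\end{equation}
where $C(b)$ is the sheafification of $\tau^{>b}R\Gamma_{\et}(-,\mu_p^{\otimes b})$ and takes values in degrees $\ge b+1$. Compactify $f$ and pull back to $\Spec\mathscr O^h_{T,x}$. This expresses $(f_!\Lambda(b))_x$ as the motivic cohomology of a proper $\mathscr O^h_{T,x}$-scheme relative to a closed subscheme containing the closed fiber. The corresponding relative étale cohomology vanishes by proper base change. Hence $(f_!\Lambda(b))_x$ is the relative cohomology of $C(b)[-1]$, which lies in degrees $\ge b+2$.

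(2) We use induction on $e$. Let $i\colon Z\to U$ be a closed subscheme of dimension less than $e$, with complement $g\colon U_0\to U$. By the triangle
\[i_*\omega_Z\to\omega_U\to g_*\omega_{U_0}\]
and the inductive hypothesis, replacing $\omega_U$ by $g_*\omega_{U_0}$ does not change the groups in the stated range.

We may assume that $U$ is reduced. By (M4) there are a proper map $U'\to U$, with $U'$ smooth of pure dimension $e$, and an open subset $U_0$ as above over which this map is finite étale of degree prime to $p$. The claim holds for $U'$ by (1), since $\omega_{U'}=\Lambda(e)[2e]$. The trace makes $\omega_{U_0}$ a direct summand of the pushforward of $\omega_{U'\times_UU_0}$. Applying the previous paragraph to both $U'$ and $U$ gives the claim for $U$.
\end{proof}

\begin{proposition}\label{high}
If $b\ge\dim U-1$, then $(f_!\Lambda(b))_x=0$.
\end{proposition}
\begin{proof}
We use induction on $d=\dim U$, starting from the empty scheme. By localization and the inductive hypothesis, removing from $U$ a closed subset of dimension less than $d$ does not change $(f_!\Lambda(b))_x$. So we may take $U$ smooth, affine and of pure dimension $d$. The same remark and the trace show that pullback along an alteration as in (M4) is injective on the cohomology of $(f_!\Lambda(b))_x$.

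Fix a cohomology class $c$. After replacing $T$ by an affine Nisnevich neighborhood of $x$, it is defined on $T$. Choose projective compactifications of $T$ and $U$ to which $f$ extends, the boundary of $T$ being a Cartier divisor, and apply (M4). We are reduced to the following situation. There is a smooth projective scheme $P$ with a strict normal crossings divisor $D+B$, such that $U=P\smallsetminus(D\cup B)$ and $f$ extends to a proper map $P\smallsetminus B\to T$.

Consider the open immersions
\[U\xrightarrow{u}P\smallsetminus D\xrightarrow{\bar\jmath}P,\qquad U\xrightarrow{j}P\smallsetminus B\xrightarrow{\bar u}P.\]
Adjunction gives a natural map $\bar\jmath_!u_*\mathcal F\to\bar u_*j_!\mathcal F$ for $\mathcal F\in\DM(U)$. It is an isomorphism for $\mathcal F=\Lambda$, and hence for $\mathcal F=\omega_U$. Indeed, by purity the formation of $\bar u_*\Lambda$ commutes with restriction to the intersections of components of $D$, as these are transversal to $B$. Resolving $j_!\Lambda$ by the constant objects on these intersections gives $\bar u_*j_!\Lambda=\bar u_*\Lambda\otimes\bar\jmath_!\Lambda=\bar\jmath_!u_*\Lambda$.

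For a closed subscheme $W\subset P\smallsetminus D$, let $M_W$ be the cone of $M(W\cap B)\to M(W)$. Take $\mathcal F=\omega_{W\smallsetminus B}$, pushed forward to $U$. By localization, the pushforward of $\bar\jmath_!u_*\mathcal F$ to $\Spec k$ is $M_W$. We obtain maps
\begin{equation}\label{support}
\op{Hom}_{\DM(k)}(\Lambda,M_W(m)[a])\to\op{Hom}_{\DM(T)}(\Lambda,f_!\omega_{W\smallsetminus B}(m)[a]),
\end{equation}
natural in $W$ and bijective for $W=P\smallsetminus D$. Thus $c$ is an element of the left-hand side for $W=P\smallsetminus D$, for $m=b-d\ge-1$ and for some $a$.

Put $n=m-a$. The left-hand side of \eqref{support} equals
\[\op{Hom}\big(\Lambda(1)[1+n],\,M_W(m+1)[m+1]\big).\]
Since $m+1\ge0$, this is a direct summand of $\op{Hom}(M(\Gm)[n],M_W\otimes M(\Gm^{m+1}))$, naturally in $W$. On open subsets of $\A^1$, a homotopy invariant presheaf with transfers agrees with its sheafification and has no higher cohomology \cite[Lectures 13 and 22]{MVW06}. So the last group is the $n$-th homology of
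\[C_*\Lambda_{tr}(W\times\Gm^{m+1})(\Gm)\,\big/\,C_*\Lambda_{tr}((W\cap B)\times\Gm^{m+1})(\Gm).\]
If $n<0$ then $c=0$. Otherwise $c$ is represented by a finite correspondence from $\Gm\times\Delta^n$ to $(P\smallsetminus D)\times\Gm^{m+1}$, with boundary supported over $B$. Let $W$ be the closure of the image of its support in $P\smallsetminus D$. Then $\dim W\le n+1$, and $c$ comes from $M_W$. By \eqref{support}, the germ of $c$ at $x$ comes from $H^a((f_!\omega_{W\smallsetminus B}(m))_x)$. This group is zero by Lemma \ref{range}(2) with $e=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Put $d=\dim A$. After replacing $k_0$ by a suitable purely transcendental extension contained in $A$, we have $A=\mathscr O^h_{T,x}$ with $x$ closed and $\dim T=d$. Finite extensions of degree prime to $p$ are injective on Galois cohomology, hence on invariants. So we may extend the base to a perfect field $k$ containing $\mu_p$, and ignore twists in étale cohomology.

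Let $\kappa=k(x)$, and let $G(b)$ be the fiber of $\Lambda(b)(A)\to\Lambda(b)(\kappa)$. It equals $(j_!\Lambda(b))_x$, where $j$ is the inclusion of $T\smallsetminus\{x\}$. Lemma \ref{range} and Proposition \ref{high} give
\begin{equation}\label{vanish}
H^aG(b)=0\ \text{ for }a\le b+1,\qquad G(b)=0\ \text{ for }b\ge d-1.
\end{equation}
By \eqref{triangle}, the complex $G(q-1)[1]$ is the fiber of $C(q-1)(A)\to C(q-1)(\kappa)$. The lowest cohomology presheaf of $C(q-1)$ is $\mathscr H^q_{\cdh}$, in degree $q$. Theorem \ref{cdh} therefore gives
\[N^q(A)=H^{q+1}G(q-1).\]
By \eqref{vanish} this is zero when $d\le q$, which settles the cases $q=1,2$.

Now let $q\ge3$ and $d\le q+p-1$. Let $F$ be the fiber of $KH(A)/p\to KH(\kappa)/p$. As $p$ is invertible, $KH/p$ agrees with nonconnective $K$-theory modulo $p$ \cite[1.6]{We89}. The map $K_n(A;\Z/p)\to K_n(\kappa;\Z/p)$ is bijective for $n\ge1$ by Gabber's rigidity theorem \cite{Ga92}. It is also bijective for $n=0$, since $K_0(A)=\Z$ and $K_{-1}$ vanishes on Henselian local rings \cite[3.7]{Dr06}. Hence $\pi_nF=0$ for $n\ge0$.

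By (M3) and \eqref{vanish}, $F$ has a finite filtration with
\[\pi_n\op{gr}^bF=H^{2b-n}G(b).\]
The differentials of its spectral sequence lower $n$ by one and raise $b$. The group $N^q(A)$ is the term with $(n,b)=(q-3,q-1)$.

A differential ending at this term starts at $(q-2,b)$ with $b\le q-2$. There $2b-n\le b$, so the source is zero by \eqref{vanish}. Taking for $m$ a primitive root modulo $p$, the action of $\psi^m$ shows that a nonzero differential raises $b$ by a multiple of $p-1$. So a nonzero differential starting at our term would end in weight $b\ge q+p-2\ge d-1$, where $G(b)=0$. It follows that $N^q(A)$ is a subquotient of $\pi_{q-3}F=0$.
\end{proof}

One more step is needed for stacks, because a chart to which a given point lifts may have large dimension.

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Conical points were treated in the previous section. Let $\xi$ be a point of $\M$, and let $u$ be a point over $\xi$ of a chart $U$, with $\dim\mathscr O_{U,u}\le\delta(q)$. Let $\alpha\in\Inv^q(\M)$, let $t\in T$ lie over $\xi$, and put $A=\mathscr O^h_{T,t}$. After passing to a Nisnevich neighborhood of $t$, there is $c\in\HH^q(T)$ such that $\beta=\alpha|_T-\tilde c$ vanishes at $t$. We must show that $\beta$ vanishes on $\Spec A$.

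By \cite[6.3]{LMB00} there is a chart $U'$ to which $\Spec k(t)$ lifts. By \cite[II.6.4]{Kn71} there is an affine scheme $W$, étale over $T\times_\M U'$, whose fiber $W_t$ has a rational point. Let $w$ be the generic point of the component of $W_t$ through this point, and let $u'\in U'$ be the image of $w$.

Over a common extension of $k(t)$ and $k(u)$, the two points of $\M$ become isomorphic. It follows that $u'$ is the image of a generic point $r$ of the fiber of $U\times_\M U'\to U$ over $u$. Both projections are flat, so
\[\dim\mathscr O_{U',u'}\le\dim\mathscr O^h_{U\times_\M U',r}=\dim\mathscr O_{U,u}\le\delta(q).\]
By Theorem \ref{small}, $N^q(\mathscr O^h_{U',u'})=0$. So on $\mathscr O^h_{W,w}$ the invariant $\beta$ comes from an étale class. It vanishes at $w$, hence it is zero there. By Lemma \ref{spread}, it is zero on a Nisnevich neighborhood $W'$ of $w$.

The fiber $W'_t$ contains a dense open subset of a smooth variety with a rational point. It therefore has a closed point of degree prime to $p$ \cite[6.8]{GLL13}. Cut $W'\times_T\Spec A$ by lifts of a regular system of parameters of $W'_t$ at this point. As $A$ is Henselian, we obtain a finite flat $A$-algebra of degree prime to $p$ on which $\beta$ vanishes. Each of its fibers over $\Spec A$ has a point of degree prime to $p$, so $\beta$ vanishes on $\Spec A$.
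\end{proof}

\section{Normal varieties with non-regular invariants}

We now prove Theorem \ref{thmC}. Put
\[b=q-1,\qquad w=\frac{p^b-1}{p-1},\qquad k=k_0(\mu_{p^2})(t_{ij}),\]
where the $t_{ij}$ are independent variables, for $0\le i<b$ and $0\le j\le p^i$.

We use the Milnor operations $Q_i$ on motivic cohomology with coefficients in $\Lambda$ \cite{Vo03,HKO17}. They are stable operations of bidegree $(2p^i-1,p^i-1)$. They are derivations, since $-1$ is a square in $k$ when $p=2$. If $u\in H^{1,1}$ is a class on a smooth scheme and $h\in H^{2,1}$ is its Bockstein, then $Q_iu=\pm h^{p^i}$ and $Q_ih=0$. The composite $Q=Q_{b-1}\cdots Q_0$ has bidegree $(2w-b,w-b)$.

\begin{lemma}\label{V}
There are a smooth, affine, geometrically integral $k$-variety $V$ of dimension $w$ and a class $u\in H^{b,b}(V)=\HH^b(V)$ with $Qu\ne0$.
\end{lemma}
\begin{proof}
For $b=0$ take $V=\Spec k$ and $u=1$. Otherwise, let $V_i\subset\mathbb P^{p^i}$ be the complement of the hypersurface $\sum_jt_{ij}x_j^p=0$. The trivialization of $\mathscr O(p)$ on $V_i$ defines a class $u_i\in H^{1,1}(V_i)$, whose Bockstein is the hyperplane class $h_i$ up to sign. Put $V=V_0\times\dots\times V_{b-1}$ and $u=u_0\cdots u_{b-1}$. Then
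\[Qu=\sum_{\sigma}\pm\prod_ih_i^{p^{\sigma(i)}},\]
where $\sigma$ runs over the permutations of $\{0,\dots,b-1\}$. As $\dim V_i=p^i$, only the identity contributes. So $Qu$ is, up to sign, the class of a rational point in $H^{2w,w}(V)=\op{CH}_0(V)/p$.

To see that this class is nonzero, it is enough to show that all closed points of the removed hypersurfaces have degree divisible by $p$. For then the degree modulo $p$ is well defined on $\op{CH}_0(V)$. Choose a valuation on $k$ for which the values of the $t_{ij}$ form a basis of the value group. On a finite extension of degree prime to $p$, it has a prolongation whose ramification index is prime to $p$. The nonzero terms of $\sum_jt_{ij}x_j^p$ then have distinct values, so their sum cannot vanish.
\end{proof}

Consider next the surface $\Sigma_0=\{xyz+x^4+y^4+z^4=0\}$ and the blow-up $\pi\colon\Sigma\to\Sigma_0$ of the origin. One chart of $\Sigma$ has equation $y'z'+x(1+y'^4+z'^4)=0$, and the others are symmetric. So the exceptional curve $C$ is a triangle of lines, and $\Sigma$ is smooth along $C$. Let $\chi\in H^1_{\et}(C,\Z/p)$ be obtained by gluing trivial torsors on the three lines, with monodromy $1$ around the triangle.

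By proper base change, $\chi$ extends to the part of $\Sigma$ over the Henselization of $\Sigma_0$ at the origin. There, every component of $\pi^{-1}\{x=0\}$ is either one of the lines or a Henselian local curve with closed point on $C$. So $\chi$ is trivial on each component. We replace $\Sigma_0$ by a small connected affine Nisnevich neighborhood of the origin. Then $\Sigma$ is smooth, and $\chi$ is defined on $\Sigma$ and vanishes at every point where $x=0$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $v_1,\dots,v_N$ generate the $k$-algebra $\mathscr O(V)$. Let $X$ be the spectrum of the normalization of
\[\mathscr O(\Sigma_0)[xv_1,\dots,xv_N]\subset\mathscr O(V\times\Sigma_0).\]
This is a normal affine variety of dimension $w+2$. The map $Y=V\times\Sigma\to X$ is an isomorphism over $\{x\ne0\}$, and it contracts $V\times C$ to a closed point $o\in X$.

Using a root of unity, view $\chi u$ as an element of $\HH^q(Y)$. Define $\alpha$ to be the value of $\chi u$ at field-valued points of $X$ with $x\ne0$, and to be zero at the other points. Continuity needs checking only for a Henselian discrete valuation ring $R$ in which $x$ is a nonzero nonunit. In that case $\Spec R\to\Sigma_0$ lifts to $\Sigma$, and $\chi$ vanishes at the closed point. Hence $\chi$ vanishes on $R$, and both values of $\alpha$ are zero. Thus $\alpha\in\Inv^q(X)$.

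Suppose that $\alpha$ is regular. Since $\alpha(o)=0$, it vanishes on a Nisnevich neighborhood $X'$ of $o$. The subscheme $V\times C$ lifts to $X'\times_XY$. Let $Y'$ be the connected component containing the lift. It is smooth, and $\chi u$ vanishes at its generic point. By \cite{BO74}, the class $\chi u$ is Zariski locally trivial on $Y'$. By \eqref{triangle}, it is then the image of a class
\[\zeta\in H^{b+1,b}(Y').\]
As $Y'$ is smooth, $H^{2w+1,w}(Y')=0$, so $Q\zeta=0$.

In each line of $C$ choose an affine line containing its two vertices. The homotopy colimit of these three affine lines and three vertices is $\A^1$-equivalent to the simplicial circle. This gives a map $V\times S^1\to Y'$ in the motivic homotopy category, under which $\chi$ pulls back to a generator of $H^1(S^1,\Z/p)$. There is a decomposition
\[H^{b+1,b}(V\times S^1)=H^{b+1,b}(V)\oplus H^{b,b}(V),\]
compatible with the map to étale cohomology. Since $H^{b,b}(V)=\HH^b(V)$, the second component of the pullback of $\zeta$ is $\pm u$. The operation $Q$ is stable, so $Q\zeta=0$ implies $Qu=0$. This contradicts Lemma \ref{V}.
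\end{proof}

\end{document}
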